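\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Evolutionary Stability of Time-Periodic Ideal Free Dispersal:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Mathematics Subject Classification (2020)\quad 35K57 $\cdot$ 35B40 $\cdot$ 92D15 $\cdot$ 92D25

\begin{abstract}
In a time-periodic habitat, a population has an ideal free distribution if at each instant its per capita growth rate is the same everywhere. Cantrell, Cosner and Lam proved that a species whose dispersal produces such a distribution excludes any otherwise identical competitor whose dispersal does not, and that every other resident can be invaded. We give short proofs of both theorems. For the first, a single test function shows that the entropy lost over two periods bounds the distance to the exclusion state. Attraction and stability follow together, without monotone dynamical systems, eigenvalue problems or an invariance principle. For the second, we construct the invader directly from the resident's fitness, with no large-advection limit. The method also shows that the total population of the excluded species is $O(1/t)$.
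\end{abstract}

\section{Introduction}

The ideal free distribution (IFD) of Fretwell and Lucas \cite{FL} describes a population in which no individual can do better by relocating. In static habitats, dispersal strategies that produce an IFD are evolutionarily stable strategies (ESS), meaning that they resist invasion, and neighborhood invader strategies (NIS), meaning that they invade nearby strategies. For reaction-diffusion-advection models see \cite{ALM,CCLou}.

Cantrell and Cosner \cite{CC} extended these results to periodic habitats with constant total resources. Cantrell, Cosner and Lam \cite{CCL} removed that restriction. Their main theorem says that an IFD strategy excludes every non-IFD competitor, from any nontrivial initial state. Their proof rules out periodic coexistence states, shows by an eigenvalue argument that the competitor's periodic state is unstable, and then applies the theory of monotone competitive systems \cite{HSW,LM}. They also prove a converse, by analyzing a principal eigenvalue under large advection in the manner of \cite{LLPZ}.

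The closest later works are those of Lam and Zhang \cite{LZ}, on periodic patch models, and of Cantrell, Cosner, Lam and Zhang \cite{CCLZ}, who prove exclusion in periodic diffusive predator-prey communities by means of a Lyapunov functional. Both treat many species, which is not our aim.\footnote{Our account of \cite{LZ,CCLZ} is based on their abstracts. The comparison that follows is with the Lyapunov method in its usual form.} A Lyapunov functional by itself shows only that its dissipation is integrable in time. The usual continuation is an invariance principle: one proves compactness of the time translates of a solution, passes to the limit in the system and in the dissipation, and classifies the limiting solutions. Stability is then a separate argument.

In this article that continuation is replaced by one inequality, \eqref{eq:key}. The competitor's strategy does not preserve the ideal free profile, and some fixed test function detects this. Testing the competitor's equation against it bounds the distance to the exclusion state by the entropy lost over two periods. Apart from the standard facts needed to pose the problem, the proof uses only integration by parts, Poincar\'e's inequality and the linear $L^p$ estimate. The same entropy identity proves the converse in a few lines.

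Several ingredients are borrowed. Division by the total population is from \cite{CCL}, and the drift in Lemma \ref{lem:drift} is from \cite{CC}. Lemma \ref{lem:entropy} is a relative entropy identity in the sense of \cite{MMP}; it is used for periodic solutions in \cite{CCL}. Our functional is of the classical Volterra type \cite{Goh,NSW}, and its use in periodic IFD problems is not new \cite{CCLZ}. Recovering from the equation what the dissipation misses is a familiar idea in hypocoercivity \cite{Villani}, and our eigenvalue bound is a periodic form of the easy half of the Donsker--Varadhan formula \cite{DV}. What we contribute is the inequality \eqref{eq:key} and the choice of invader \eqref{eq:rho}.

Section \ref{sec:model} sets up the model and proves two lemmas. Section \ref{sec:exist} recalls, with proof, which environments admit an IFD. Section \ref{sec:main}, which does not depend on Section \ref{sec:exist}, proves the main theorem and its converse. Section \ref{sec:concl} contains closing comments.

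\section{Fitness and relative entropy in periodic environments}\label{sec:model}

\subsection{The model for one species}

Let $\Omega\subset\mathbb R^d$ be a bounded domain with smooth boundary and outer unit normal $n$. \emph{Periodic} means $T$-periodic in $t$, and $\int$ without limits is the integral over $\Omega$. The growth rate $r$ and carrying capacity $K$ are positive periodic functions in $C^{\alpha,\alpha/2}(\overline\Omega\times\mathbb R)$. A \emph{dispersal strategy} consists of a periodic diffusion rate $\mu>0$ and a periodic drift $\vec P$, both in $C^{1+\alpha,(1+\alpha)/2}(\overline\Omega\times\mathbb R)$. These are the usual conditions for classical solutions, which are left implicit in \cite{CCL}. Put
\[
Ly=\nabla\cdot(\mu\nabla y-y\vec P).
\]
\emph{Every equation of the form $y_t=Ly+\cdots$ is understood to include the no-flux condition $n\cdot(\mu\nabla y-y\vec P)=0$ on $\partial\Omega$.} Thus $\int Ly=0$ for its solutions. A single species obeys
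\begin{equation}\label{eq:logistic}
\theta_t=L\theta+r\theta(1-\theta/K).
\end{equation}
We take two groups of facts from textbooks.

\medskip\noindent
\textbf{(S1)} (See \cite{Hess,LL}.) Equation \eqref{eq:logistic} obeys the comparison principle and has a unique positive periodic solution $\theta^*$. For nonnegative continuous initial data, the competition system \eqref{eq:system} below has a unique nonnegative global solution, which lies in $C^{2,1}(\overline\Omega\times(0,\infty))$. On bounded time intervals it depends continuously on the data in the supremum norm. A component with nontrivial data is positive on $\overline\Omega$ for $t>0$.

\medskip\noindent
\textbf{(S2)} (See \cite[Ch.~IV]{LSU}, \cite[Ch.~VII]{Lieb}.) Let $p=d+2$ and $D_j=\Omega\times(jT,(j+2)T)$ for integers $j$. If $y\in C^{2,1}(\overline{D_j})$ solves $y_t=Ly+h$, then
\[
\sup_{\Omega\times[(j+1)T,(j+2)T]}|y|\le C\bigl(\|y\|_{L^p(D_j)}+\|h\|_{L^p(D_j)}\bigr),
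\]
with $C$ independent of $y$, $h$ and $j$. This is the $W^{2,1}_p$ estimate, applied to $y$ times a cutoff in $t$, followed by the Sobolev embedding.

\subsection{Fitness and the IFD}

The fitness, total population and spatial profile of $\theta^*$ are
\[
F=r(1-\theta^*/K),\qquad M(t)=\int\theta^*,\qquad k=\theta^*/M.
\]
Integrating \eqref{eq:logistic} over $\Omega$ gives
\begin{equation}\label{eq:mass}
M'/M=\int kF .
\end{equation}

\begin{definition}[\cite{CCL}]
The solution $\theta^*$ is an \emph{IFD} if $F$ does not depend on $x$.
\end{definition}

\subsection{Two lemmas on dispersal}

A \emph{profile} is a positive periodic function $\rho$ on $\overline\Omega\times\mathbb R$ with $\int\rho=1$ for all $t$.

\begin{lemma}\label{lem:drift}
For every smooth profile $\rho$ and every diffusion rate $\mu$, there is a drift $\vec P$ such that $\rho_t=L\rho$.
\end{lemma}

\begin{proof}
Since $\int\rho_t=0$, we can solve $\Delta q=\rho_t$ with $\partial_nq=0$ and $\int q=0$. The solution is smooth and periodic. With $\vec P=(\mu\nabla\rho-\nabla q)/\rho$ we have $\mu\nabla\rho-\rho\vec P=\nabla q$.
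\end{proof}

\begin{lemma}\label{lem:entropy}
Let $\rho$ and $y$ be positive classical solutions of $\rho_t=L\rho$ and $y_t=Ly+fy$. Then
\[
\frac{d}{dt}\int\rho\log\frac y\rho=\int\mu\rho\Bigl|\nabla\log\frac y\rho\Bigr|^2+\int\rho f .
\]
\end{lemma}

\begin{proof}
Let $\ell=\log(y/\rho)$ and $J=\mu\nabla\rho-\rho\vec P$, so that $\mu\nabla y-y\vec P=e^{\ell}(J+\mu\rho\nabla\ell)$. Using $\int\rho_t=0$ and integrating by parts,
\[
\frac{d}{dt}\int\rho\ell=\int\ell\rho_t+\int e^{-\ell}y_t
=-\int J\cdot\nabla\ell+\int(J+\mu\rho\nabla\ell)\cdot\nabla\ell+\int\rho f.\qedhere
\]
\end{proof}

\section{Environments that admit an IFD strategy}\label{sec:exist}

For completeness we include the criterion of \cite[Section 3]{CCL}, with a condensed form of the original argument. The Bernoulli equation
\begin{equation}\label{eq:bernoulli}
m=\int K-\frac{m'}{m}\int\frac Kr
\end{equation}
has exactly one positive periodic solution $m(t)$. Indeed, $z=1/m$ must solve $z'+az=b$, where $b=1/\int(K/r)$ and $a=b\int K$ are positive. The only periodic solution is $z(t)=\int_{-\infty}^tb(s)\exp(-\int_s^ta)\,ds>0$. Define
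\[
\Theta=K-\frac Kr\,\frac{m'}{m}.
\]

\begin{theorem}[\cite{CCL}]\label{thm:criterion}
{\rm(a)} Let $u_1,\dots,u_N$ be positive periodic solutions of $\partial_tu_i=L_iu_i+ru_i(1-\theta/K)$, where $\theta=\sum u_i$ and the $L_i$ come from arbitrary strategies. If $r(1-\theta/K)$ does not depend on $x$, then $\theta=\Theta$ and $r>m'/m$.

{\rm(b)} If $r$ and $K$ are smooth and $r>m'/m$, then for every $\mu$ there is a drift for which $\theta^*=\Theta$, and this is an IFD.
\end{theorem}

\begin{proof}
(a) Let $\tilde m=\int\theta$. Summing and integrating the equations gives $r(1-\theta/K)=\tilde m'/\tilde m$, that is, $\theta=K-(K/r)\tilde m'/\tilde m$. Integrating this shows that $\tilde m$ solves \eqref{eq:bernoulli}. So $\tilde m=m$ and $\theta=\Theta$, and positivity of $\Theta$ means $r>m'/m$.

(b) By \eqref{eq:bernoulli}, $\Theta/m$ is a smooth profile. With the drift that Lemma \ref{lem:drift} assigns to it, $\Theta_t=L\Theta+(m'/m)\Theta$. Finally, $m'/m=r(1-\Theta/K)$.
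\end{proof}

\section{IFD strategies, and only these, are ESS and NIS}\label{sec:main}

Let $L_1$ and $L_2$ be the operators of two strategies $(\mu,\vec P)$ and $(\nu,\vec Q)$, and consider
\begin{equation}\label{eq:system}
u_t=L_1u+ru\Bigl(1-\frac{u+v}{K}\Bigr),\qquad
v_t=L_2v+rv\Bigl(1-\frac{u+v}{K}\Bigr),
\end{equation}
with nonnegative initial data $u_0,v_0\in C(\overline\Omega)$. Let $\theta^*$ and $v^*$ be the positive periodic solutions of \eqref{eq:logistic} for $L_1$ and $L_2$. The symbols $F$, $M$, $k$ refer to $\theta^*$. The distance to the exclusion state $(\theta^*,0)$ is
\[
R(t)=\|u(\cdot,t)-\theta^*(\cdot,t)\|_{C(\overline\Omega)}+\|v(\cdot,t)\|_{C(\overline\Omega)}.
\]
The main theorem and its converse are Theorems 4.1 and 4.2 in the arXiv version of \cite{CCL}.\footnote{There the limit is printed as $\theta^*(\cdot,0)$, and the drift has the opposite sign in the boundary conditions of the system. The proofs in \cite{CCL} show that both are misprints.}

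\begin{theorem}\label{thm:main}
Suppose that $\theta^*$ is an IFD and $v^*$ is not. Then $(\theta^*,0)$ is globally asymptotically stable: $R(t)\to0$ as $t\to\infty$ whenever $u_0\not\equiv0$, and $\sup_{t\ge0}R(t)\to0$ as $R(0)\to0$.
\end{theorem}

The proof is in Subsection \ref{sec:proof}.

\begin{theorem}\label{thm:invade}
Suppose that $\theta^*$ is not an IFD. Then for every diffusion rate $\nu$ there is a drift $\vec Q$ for which $(\theta^*,0)$ is unstable, both linearly and nonlinearly:
\begin{itemize}
\item[\rm(i)] the principal eigenvalue $\lambda_1$, for which $\varphi_t=L_2\varphi+F\varphi+\lambda_1\varphi$ has a positive periodic solution, is negative;
\item[\rm(ii)] there is $\eta>0$ such that $\limsup_{t\to\infty}R(t)\ge\eta$ whenever $v_0\not\equiv0$.
\end{itemize}
\end{theorem}

\begin{proof}
We tilt the resident's profile toward higher fitness. Let $\bar F(t)=\int kF$, which has time average zero by \eqref{eq:mass}. For small $\epsilon>0$,
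\begin{equation}\label{eq:rho}
\rho=k\bigl(1+\epsilon(F-\bar F)\bigr)
\end{equation}
is a profile, and since $F$ depends on $x$,
\[
\int_0^T\!\!\int\rho F=\epsilon\int_0^T\!\!\int k(F-\bar F)^2>0 .
\]
Replace $\rho$ by a smooth profile so close to it that $\sigma=\frac1T\int_0^T\!\int\rho F$ is still positive. By Lemma \ref{lem:drift}, choose $\vec Q$ with $\rho_t=L_2\rho$.

Lemma \ref{lem:entropy} with $y=\varphi$, integrated over a period, gives $0\ge\sigma+\lambda_1$. This proves (i). For (ii), let $\eta=\sigma/(2\max(r/K))$ and suppose that $R(t)\le\eta$ for large $t$. Then $v$ is bounded and its per capita growth rate is eventually at least $F-\sigma/2$. By Lemma \ref{lem:entropy}, $\int\rho\log(v/\rho)$ eventually gains at least $\sigma T/2$ in every period, which is impossible for bounded $v$.
\end{proof}

\begin{remark}
The resident enters this proof only through \eqref{eq:mass}. The proof therefore also applies when $\theta^*$ is the total density of a periodic community of $N$ species.
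\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Let $u_0\not\equiv0$. Choose $A\ge1$ such that $u\le A\theta^*$ and $v\le Av^*$ at $t=0$. These bounds persist, because $u,v$ are subsolutions and $A\theta^*,Av^*$ are supersolutions of the respective logistic equations. Below, $C$ depends only on $A$, $\Omega$ and the coefficients.

\medskip\noindent
\textbf{Step 1.} The entropy decreases.

Since $\theta^*$ is an IFD, \eqref{eq:mass} gives $F=M'/M$. Hence $k$ and the bounded functions $U=u/M$ and $V=v/M$ satisfy
\begin{equation}\label{eq:UV}
k_t=L_1k,\qquad U_t=L_1U+gU,\qquad V_t=L_2V+gV,
\end{equation}
where $g=\hat r(k-U-V)$ and $\hat r=rM/K>0$. Put $w=U/k$, so that $0<w\le A$ for $t>0$, and let
\[
E(t)=\int k(w-1-\log w)+\int V\ \ge0 .
\]
We have $\frac{d}{dt}\int(U+V-k)=\int g(U+V)$, so Lemma \ref{lem:entropy} gives
\begin{equation}\label{eq:E}
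-E'(t)=\int\mu k|\nabla\log w|^2+\int\hat r(k-U-V)^2 .
\end{equation}
For $j\ge1$ define $\delta_j\ge0$ by $\delta_j^2=E(jT)-E((j+2)T)$. As $E$ is nonnegative and nonincreasing, $\delta_j\to0$ and $\delta_j^2\le E(T)$.

\medskip\noindent
\textbf{Step 2.} We claim that
\begin{equation}\label{eq:key}
\|U-k\|_{L^2(D_j)}+\|V\|_{L^2(D_j)}\le C\delta_j\qquad\text{for all }j\ge1 .
\end{equation}

Write $O(\delta_j)$ for any quantity whose $L^2(D_j)$ norm is at most $C\delta_j$. By \eqref{eq:E} and $|\nabla w|\le A|\nabla\log w|$, the functions $\nabla w$, $k-U-V$ and $g$ are $O(\delta_j)$. Poincar\'e's inequality for the probability measure $k\,dx$ gives $w=\int kw+O(\delta_j)$. The mean $\int kw=\int U$ has time derivative $\int gU=O(\delta_j)$, so on $D_j$ it stays within $C\delta_j$ of a constant $c_j$. Therefore
\begin{equation}\label{eq:split}
U=c_jk+O(\delta_j),\qquad V=(1-c_j)k+O(\delta_j).
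\end{equation}

It remains to show that $|1-c_j|\le C\delta_j$. Let $\phi$ be smooth, with $\partial_n\phi=0$ on $\partial\Omega$, and vanishing for $t$ near $0$ and $2T$. Put $\psi=\phi_t+\nabla\cdot(\nu\nabla\phi)+\vec Q\cdot\nabla\phi$. For any $y\in C^{2,1}(\overline{D_0})$, integration by parts gives
\begin{equation}\label{eq:green}
\iint_{D_0}y\psi=\iint_{D_0}\phi\,(L_2y-y_t)-\int_0^{2T}\!\!\int_{\partial\Omega}\phi\;n\cdot(\nu\nabla y-y\vec Q).
\end{equation}
Now $k$ does not solve the no-flux problem $k_t=L_2k$. If it did, $\theta^*=Mk$ would solve \eqref{eq:logistic} for $L_2$, and then $v^*=\theta^*$ would be an IFD. So we can fix $\phi$, once and for all, with $\iint_{D_0}k\psi=1$. (If $k$ violates the differential equation, take a suitable bump inside $D_0$. Otherwise it violates the boundary condition; take a bump on $\partial\Omega\times(0,2T)$, extend it constantly along the normals, and cut it off.)

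Translate $\phi$ and $\psi$ in time by $jT$. By periodicity, \eqref{eq:green} holds on $D_j$ and $\iint_{D_j}k\psi=1$. Using \eqref{eq:split}, and then \eqref{eq:green} with $y=V$, we get
\[
1-c_j=\iint_{D_j}V\psi+O(\delta_j)=-\iint_{D_j}\phi\,gV+O(\delta_j)=O(\delta_j).
\]
With \eqref{eq:split}, this proves \eqref{eq:key}.

\medskip\noindent
\textbf{Step 3.} Attraction and stability.

The functions $U-k$, $V$, $gU$ and $gV$ are bounded by $C$ and are $O(\delta_j)$. Their $L^p(D_j)$ norms are therefore at most $C\delta_j^{2/p}$. By \eqref{eq:UV}, we may apply (S2) to $U-k$ and to $V$, which gives
\[
R(t)\le C\delta_j^{2/p}\qquad\text{for }(j+1)T\le t\le(j+2)T,\quad j\ge1 .
\]
Hence $R(t)\to0$, and $\sup_{t\ge2T}R(t)\le CE(T)^{1/p}$. As $R(0)\to0$ we may take $A=2$, and continuous dependence on the data gives $\sup_{[0,2T]}R\to0$ and $E(T)\to0$. This proves stability.
\end{proof}

The inequality \eqref{eq:key} also gives a rate, which is not part of the theorem in \cite{CCL}.

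\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, each solution with $u_0\not\equiv0$ satisfies $\int v(x,t)\,dx=O(1/t)$ as $t\to\infty$.
\end{corollary}

\begin{proof}
We may assume $v_0\not\equiv0$, so that $E_i=E(2iT)>0$. For large $t$ we have $w\ge1/2$, and hence $E(t)\le C\int(|U-k|+V)$. Square this and integrate over $(2iT,(2i+2)T)$. Since $E$ is nonincreasing, \eqref{eq:key} gives $E_{i+1}^2\le C(E_i-E_{i+1})$ for large $i$. It follows that
\[
\frac1{E_{i+1}}-\frac1{E_i}\ge\frac1{C+E_{i+1}}\ge\frac1{C+E_1}.
\]
Thus $E(t)=O(1/t)$, and $\int v\le M(t)E(t)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Both theorems rest on one consequence of Lemma \ref{lem:entropy}: in the long run, a species grows at least as fast as the fitness averaged over the profile that its dispersal preserves. If fitness varies in space, a mutant whose profile leans toward the better places can invade. If the resident is ideal free, the entropy decreases, and it decreases slowly only when both species are close to multiples of the ideal free profile. A competitor that cannot maintain that profile must then be rare.

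The hypothesis on the competitor is used only to find the test function $\phi$, and it cannot be dropped. If $v^*$ is also an IFD, then $v^*=\theta^*$ by Theorem \ref{thm:criterion}, and $(c\theta^*,(1-c)\theta^*)$ is a periodic solution for every $c\in[0,1]$. Since the proof does not use the order-preserving structure of two-species competition, it would be natural to look for an analogue of \eqref{eq:key}, and hence for rates, in the communities studied in \cite{CCLZ,LZ}.

\end{document}
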